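\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\rr}{{\bf r}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\hM}{\widehat{\bf M}}
\newcommand{\hN}{\widehat{\bf N}}
\newcommand{\hb}{\widehat{\bf b}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Solutions of modified Toda equations\\ which are constant on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions of $u_{xx}+u_{yy}+(e^u)_{zz}+e^u(f(z)u_z+h(z))=0$ whose level sets are nondegenerate quadrics, with arbitrary $f,h$ and with the quadrics in arbitrary position. We prove that solutions which are neither separable nor axisymmetric exist if and only if $h=0$ and $f$ is constant or equal to $k/(z-z_0)$, and we reduce all of them to explicit ODEs. The proof starts from a converse to the method of quadric ansatz, valid in every dimension $N\ge3$. For the one-sided type-D Einstein equation with nonzero scalar curvature we show that every central quadric solution, degenerate or not, depends on $z$ alone, which settles a problem of Plansangkate. Without the centrality assumption there are exactly two nondegenerate families. Finally, we integrate the central reduction for $f=3/z$, $h=0$ in elementary functions.
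\end{abstract}

\section{Introduction}

The method of quadric ansatz seeks solutions of a partial differential equation (PDE)
\begin{equation}\label{pde}
\frac{\p}{\p x^i}\Big(b^{ij}(u)\frac{\p u}{\p x^j}\Big)+T(\boldsymbol x,u,u_{x^i})=0,\qquad i,j=1,\dots,N,
\end{equation}
in the implicit form
\begin{equation}\label{central}
M_{ij}(u)x^ix^j=C,
\end{equation}
where ${\bf b}$ and ${\bf M}$ are symmetric matrices and $C$ is a constant. For $T=0$ it extends the classical harmonic functions constant on confocal quadrics (see \cite{D03}). It reduces the $SU(\infty)$-Toda and dKP equations to Painlev\'e equations \cite{T95,DT02}, and has been developed further in \cite{F12,DP22,HPK26}.

Plansangkate \cite{P23} extended the method to $T\neq0$, giving a system of ordinary differential equations (ODEs) which is sufficient for (\ref{central}) to solve (\ref{pde}). Her main application is the class of modified Toda equations
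\begin{equation}\label{toda}
u_{xx}+u_{yy}+(e^u)_{zz}+e^u\big(f(z)u_z+h(z)\big)=0 .
\end{equation}
It contains the K\"ahler-Einstein equation with symmetry, $f=-2/z$, $h=0$ \cite{PP91}, whose quadric reduction appears in \cite{T95}. It also contains Tod's equation for one-sided type-D Einstein metrics \cite{T21}, where
\begin{equation}\label{tod}
f=\frac{72\Lambda z^2}{1-12\Lambda z^3},\qquad h=-\frac{144\Lambda z}{1-12\Lambda z^3},\qquad\Lambda\ne0 .
\end{equation}

The results of \cite{P23} concern central quadrics which satisfy the sufficient system, and for $h\ne0$ they assume that ${\bf M}$ is diagonal and invertible. Whether (\ref{tod}) has any quadric ansatz solution is posed there as an open problem. The reduction for $f=3/z$, $h=0$, a case where the PDE is integrable, is left for future analysis.

In this paper we remove the assumptions that the quadrics are central, that they are diagonal, and that they satisfy the sufficient system. We first show that the system is also necessary when ${\bf M}$ is invertible and $C\neq0$, unless the level sets form a pencil (Proposition \ref{converse}). Our main result, Theorem \ref{main}, then determines for arbitrary $f$ and $h$ all solutions of (\ref{toda}) which are constant on nondegenerate quadrics and are neither separable nor axisymmetric. They consist of the central families of \cite{T95,P23} together with families of paraboloids, and none occurs when $h\ne0$. For Tod's equation we also treat the separable and axisymmetric solutions and the degenerate central quadrics, and so solve the open problem (Theorem \ref{thmtod}).

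Section 2 contains the converse, Section 3 the classification, and Section 4 the results on Tod's equation. In Section 5 we integrate the case $f=3/z$ and comment on the scope of the results. All functions are real analytic and all statements are local. We argue at generic values of $u$ and $z$.

\section{A Converse to the Method of Quadric Ansatz}

Let $N\ge3$ and let ${\bf b}(u)$ be invertible. Suppose that $u(\boldsymbol x)$ is defined by $Q(\boldsymbol x,u)=0$, where
\[
Q={\bf X}^T\hM(u){\bf X},\qquad {\bf X}^T=(x^1\ \cdots\ x^N\ 1),\qquad \dot Q:=\p_uQ\ne0 .
\]
Write $S_u$ for the complex projective quadric $Q=0$. It is \emph{nondegenerate} if $\hM$ is invertible. For (\ref{central}) this means that ${\bf M}$ is invertible and $C\ne0$. Put $Q_i=\p Q/\p x^i$ and
\[
B=b^{ij}Q_iQ_j,\qquad L=b^{ij}Q_{ij}.
\]
The total derivative with respect to $x^i$ is $\p_i-(Q_i/\dot Q)\p_u$. Hence (\ref{pde}) is equivalent to
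\begin{equation}\label{basic}
\p_u\Big(\frac{B}{\dot Q}\Big)-L+\dot Q\,T=0\qquad\text{on }Q=0,
\end{equation}
where $T$ is evaluated at $u_{x^i}=-Q_i/\dot Q$. We are free to multiply $Q$ by a function of $u$, even a complex one. If $T$ is rational and $Q$ is irreducible, (\ref{basic}) is an identity of rational functions on $S_u$.

Two kinds of nondegenerate families will occur. The level sets form a \emph{pencil} if, after a rescaling, $Q=Q_0+t(u)w$ with fixed polynomials $Q_0,w$. They are \emph{confocal} if
\begin{equation}\label{conf}
B=G(u)\dot Q+K(u)Q .
\end{equation}
The matrix of $B$ is $4\hM\hb\hM$ with $\hb={\bf b}\oplus0$. It is singular and nonzero, so $G\ne0$. For a confocal family (\ref{basic}) reads
\begin{equation}\label{confeq}
\dot G+K-L+\dot Q\,T=0\qquad\text{on }Q=0 .
\end{equation}
A rescaling of $Q$ makes $K=0$. With $G=4g$ and $\hN=-\hM^{-1}$, equation (\ref{conf}) then becomes
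\begin{equation}\label{Neq}
g\,\frac{d\hN}{du}=\hb,
\end{equation}
which is the form used in \cite{T95,P23}, enlarged by one row and one column.

\begin{prop}\label{converse}
Let $T$ be a polynomial of degree at most two in the $u_{x^i}$. Suppose that its coefficients are rational in $\boldsymbol x$, with poles only on finitely many complex hyperplanes independent of $u$. Let $u$ be a solution of {\rm(\ref{pde})} whose level sets are nondegenerate quadrics and do not form a pencil.
\begin{enumerate}
\item There is an irreducible divisor $\Gamma\subset S_u$, not at infinity, on which $B=\dot Q=0$.
\item If $B$ cuts out a reduced irreducible divisor on $S_u$, the family is confocal.
\item If the level sets are given by {\rm(\ref{central})}, there are functions $g(u),\tau(u)$ with
\begin{equation}\label{Psystem}
g\dot{\bf M}={\bf MbM},\qquad \dot g=\tfrac12{\rm Tr}({\bf bM})-\tau,\qquad 4\tau=\dot Q\,T\ \text{ on }Q=0 .
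\end{equation}
\end{enumerate}
\end{prop}

The system (\ref{Psystem}) is that of \cite[Proposition 2.1]{P23}, where it is shown to be sufficient.

\medskip
\begin{pf}
Call a component of the divisor $\dot Q=0$ on $S_u$ \emph{fixed} if $\ddot Q$ vanishes along it to at least the same order as $\dot Q$. If all components are fixed, then $\ddot Q/\dot Q$ is regular on $S_u$, hence constant. So $\ddot Q$ lies in the span of $Q$ and $\dot Q$, this span is independent of $u$, and we have a pencil. Thus some component $\Gamma$ is not fixed.

We claim that a component lying in a hyperplane $H$ independent of $u$ is fixed. Hyperplane sections of $S_u$ are reduced. So near a generic point of the component there are affine coordinates $(\sigma_1,\dots,\sigma_{N-1},y)$ in which $H=\{\sigma_1=0\}$ and the quadrics are graphs $y=Y(\sigma,u)$. On the graph $\dot Q=-Q_y\dot Y$, and $\ddot Q\equiv-Q_y\ddot Y$ modulo $\dot Y$. Since $u$ is generic, the order $n$ of $\dot Y$ along $\sigma_1=0$ is the same for neighbouring $u$. Therefore $\sigma_1^n$ divides $\ddot Y$ as well, which proves the claim.

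It follows that $\Gamma$ is not at infinity and that $\dot Q^2T$ is regular along it. By (\ref{basic}),
\[
B\ddot Q=\dot Q\,(\dot B-\dot QL+\dot Q^2T).
\]
As $\Gamma$ is not fixed, $B$ vanishes on $\Gamma$. This is part 1. In part 2, $\Gamma$ is the whole divisor of $B$, so $\dot Q/B$ is regular on $S_u$ and hence constant. This gives (\ref{conf}).

In part 3, $B$ and $\dot Q$ are homogeneous, so both vanish on the cone over $\Gamma$. Since $C\ne0$, this cone has dimension $N-1$. The form $B$ has rank $N\ge3$ and is irreducible, so $B=4g(u)\dot Q$. This is the first equation of (\ref{Psystem}), and (\ref{confeq}) gives the other two.
\end{pf}

\noindent{\bf Remark.} Pencils must be excluded. The function $e^u=(1+z^2)^2/(1+x^2+y^2)^2$ solves (\ref{toda}) with $f=(1-3z^2)/(z+z^3)$ and $h=0$. It has the form (\ref{central}) with $C=1$ and
\[
{\bf M}=(1-e^{u/2})^{-1}\,{\rm diag}(e^{u/2},e^{u/2},-1),
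\]
but it does not satisfy (\ref{Psystem}). In particular, the necessity of $f=k/z$ in \cite[Proposition 3.1]{P23} has to be understood as a statement about solutions of (\ref{Psystem}).

\section{The class of modified Toda equations}

Put $v=e^u$, $\rr=(x,y)$ and $\D=\p_z^2+f\p_z+h$, and let $\nabla$ and $\Delta$ act on $\rr$ only. Equation (\ref{toda}) is $\Delta u+\D v=0$, and (\ref{basic}) becomes
\begin{equation}\label{basicT}
\p_u\Big(\frac B{\dot Q}\Big)-L=v\,(fQ_z-h\dot Q),\qquad B=|\nabla Q|^2+vQ_z^2,\quad L=\Delta Q+vQ_{zz}.
\end{equation}
We call the $z$-direction vertical. A solution is \emph{separable} if $u=\varphi(\rr)+\psi(z)$, and \emph{axisymmetric} if it is invariant under rotations about a vertical line.

\begin{theo}\label{main}
Let $u$ be a solution of {\rm(\ref{toda})} whose level sets are nondegenerate quadrics, and suppose that $u$ is neither separable nor axisymmetric. Then $h=0$. After a translation of $z$ and a Euclidean motion of the $(x,y)$-plane, one of the following holds. Here $X(u),Z(u)$ satisfy $\dot Z=e^u\dot X\neq0$, and $k$, $\varepsilon$ and $c\ne0$ are constants.
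\begin{enumerate}
\item $f=0$. The level sets are ${\bf X}^T\hN^{-1}{\bf X}=0$, where $\hN-{\rm diag}(X,X,Z,0)$ is a constant symmetric matrix and $\dot X^2=c\det\hN$.
\item $f=k/z$, and either
\begin{equation}\label{famA}
\frac{x^2}{X+\varepsilon}+\frac{y^2}{X-\varepsilon}+\frac{z^2}{Z}=1,\qquad \dot X^2=c\,(X^2-\varepsilon^2)|Z|^{k+1},
\end{equation}
or
\begin{equation}\label{famB}
\frac{x^2}{X}+\frac{z^2}{Z}+2y=X,\qquad \dot X^2=c\,X|Z|^{k+1}.
\end{equation}
\item $f=k$, and
\begin{equation}\label{famC}
\frac{x^2}{X+\varepsilon}+\frac{y^2}{X-\varepsilon}+2z=Z,\qquad \dot X^2=c\,(X^2-\varepsilon^2)e^{kZ}.
\end{equation}
\end{enumerate}
Conversely, each of these families defines a solution of the corresponding equation.
\end{theo}

For $\varepsilon\ne0$, the horizontal sections of (\ref{famA}) and (\ref{famC}) have a shape which varies with $u$ but not with $z$. These solutions are therefore neither separable nor axisymmetric. So such solutions exist if and only if $h=0$ and $f$ is constant or equal to $k/(z-z_0)$. The central quadrics in case 1 are those of \cite{T95}, and (\ref{famA}) is the reduction of \cite{P23}.

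A \emph{slice} is the intersection of $S_u$ with a plane $z={\rm const}$. We write
\begin{equation}\label{Qform}
Q=\rr^TA\rr+2(z{\bf a}+{\bf d})\cdot\rr+e(z).
\end{equation}
For a nondegenerate quadric the generic slice is an irreducible conic if $A\ne0$. If $A=0$ it is a line, and ${\bf a},{\bf d}$ are linearly independent.

\begin{lem}\label{rational}
Under the hypotheses of Theorem {\rm\ref{main}}, $f$ and $h$ are rational functions.
\end{lem}

\begin{pf}
Suppose first that $u_z$ is a function of $u$ and $z$. Then $u=U(z,\varphi)$ with $\varphi=u(\rr,z_0)$, and
\[
U_\varphi\Delta\varphi+U_{\varphi\varphi}|\nabla\varphi|^2=-\D e^U .
\]
If $U_{\varphi\varphi}/U_\varphi$ depends on $z$, both $\Delta\varphi$ and $|\nabla\varphi|^2$ are functions of $\varphi$. The level curves of $\varphi$ are then parallel curves of constant curvature, that is, concentric circles or parallel lines. So $u$ is axisymmetric or its level sets are cylinders, and both are excluded.

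Otherwise $U=\alpha(z)\varphi+\beta(z)$, and $\Delta\varphi$ equals $e^{\alpha\varphi}$ times a polynomial in $\varphi$, with $\varphi^2$-coefficient $-\alpha'^2e^\beta/\alpha$. This is independent of $z$ only if $\alpha'=0$. Then $u$ is separable, which is also excluded.

Hence $\rho=Q_z/\dot Q=-u_z$ is not constant on slices. By (\ref{basicT}), $E=f\rho-h$ is a rational function on $S_u$. With $\delta=Q_y\p_x-Q_x\p_y$ we get $f=\delta E/\delta\rho$ and $h=f\rho-E$. These are rational functions on $S_u$ which are constant on the irreducible generic slices, so they are rational in $z$.
\end{pf}

In the rest of this section $f$ and $h$ are rational and the level sets are nondegenerate. Theorem \ref{main} follows from Propositions \ref{nonpencil} and \ref{pencil} below.

\subsection{Case 1: the level sets do not form a pencil}

\begin{prop}\label{nonpencil}
If the level sets do not form a pencil and $u$ is not axisymmetric, then $h=0$ and $u$ is one of the solutions listed in Theorem {\rm\ref{main}}. Each family in that list is a solution.
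\end{prop}

\begin{pf}
\emph{Step 1: the family is confocal.} Fix $u$. In suitable orthonormal coordinates for the Euclidean form $n=x^2+y^2+z^2/v$, the quadric is $\sum\lambda_ix_i^2=1$ or $\lambda_1x_1^2+\lambda_2x_2^2=x_3$. If the $\lambda_i$ are distinct, the curve $B=0$ on $S_u$ is a reduced irreducible quartic. It is smooth in the first case and is a graph over a smooth conic in the second. Proposition \ref{converse} then shows that the family is confocal.

Otherwise $S_u$ is a quadric of revolution for $n$. It is not a sphere, because for a sphere the curve $B=0$ lies at infinity, whereas $\Gamma$ does not. The finite components of $B=0$ are the sections by the directrix planes. So we can write
\[
Q=\lambda\big(n(\boldsymbol x-F)-\ell^2\big),\qquad \Gamma=\{\ell=0,\ n(\boldsymbol x-F)=0\}.
\]
Here the focus $F(u)$ may be complex and does not lie on the plane $\ell=0$, which is orthogonal to the real axis of revolution. On $\Gamma$,
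\[
0=-\dot Q/\lambda=(z-F_3)^2/v+2\,n(\dot F,\boldsymbol x-F).
\]
On the plane $\ell=0$ the right-hand side is therefore a constant multiple of $n(\boldsymbol x-F)$. The quadratic parts of these two functions have rank at most one and rank two respectively. So the multiple is zero and the plane is horizontal. The linear terms then give $\dot F_1=\dot F_2=0$, and $u$ is axisymmetric, contrary to assumption.

Thus (\ref{conf}) holds, and (\ref{confeq}) becomes
\begin{equation}\label{c1}
\dot G+K-L=v\,(fQ_z-h\dot Q)\qquad\text{on }S_u .
\end{equation}
The left-hand side depends only on $u$.

\smallskip
\emph{Step 2: $h=0$.} Suppose that $h\ne0$. On each slice (\ref{c1}) makes $\dot Q$ an affine function of $\rr$. Hence $\dot A$ is proportional to $A$, and we rescale $Q$ so that $A$ is constant. The terms of (\ref{conf}) quadratic in $\rr$ give
\[
4(A^2+v\,{\bf aa}^T)=KA .
\]
If $A=0$ then ${\bf a}=0$, which is degenerate. So $A\neq0$ and $K\ne0$.

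If $A$ has rank one, take its kernel along the $y$-axis. Then $a_2=0$, so $y$ enters $Q$ only through $2d_2y$, with $d_2\neq0$, and it does not enter $B$. Now (\ref{conf}) gives $G\dot d_2+Kd_2=0$, while (\ref{c1}) gives $\dot d_2=0$. This is impossible, so $A$ is invertible.

Write $Q=(\rr-{\bf p})^TA(\rr-{\bf p})-q(z,u)$ with ${\bf p}=z{\bf p}_1+{\bf p}_0$. Expanding (\ref{conf}) in $\rr-{\bf p}$, we find
\begin{equation}\label{c2}
4({\bf 1}+v\,{\bf p}_1{\bf p}_1^T)=KA^{-1},\qquad 2vq_z\,{\bf p}_1=-G\dot{\bf p},\qquad vq_z^2=-G\dot q-Kq .
\end{equation}
The least eigenvalue in the first equation is $4$, so $K$ and $\sqrt v\,{\bf p}_1$ are constant. If ${\bf p}_1=0$, then $A$ is scalar and $\dot{\bf p}=0$, so $u$ is axisymmetric. Hence ${\bf p}_1\neq0$, and the second equation gives
\[
\dot{\bf p}=-\tfrac12(z-z_*){\bf p}_1,\qquad 4vq_z=G\,(z-z_*)
\]
for some $z_*(u)$. The linear terms of (\ref{c1}) give $f{\bf p}_1=h\dot{\bf p}$. So $z_*$ is constant. We translate it to zero, and then $f=-zh/2$.

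Now $q=Gz^2/(8v)+q_0(u)$, with $q_0\ne0$ by nondegeneracy. The third equation of (\ref{c2}) gives $\dot G=G/2-K$ and $G\dot q_0=-Kq_0$. Thus $G=2K+\gamma\sqrt v$ for a constant $\gamma$. The first equation gives $L=K-G/4$. What remains of (\ref{c1}) is $\dot G+G/4=h\,(\dot Gz^2/8+v\dot q_0)$, that is,
\[
\frac1{h(z)}=\frac{\gamma\sqrt v\,z^2+16\,v\dot q_0}{12\gamma\sqrt v+8K}.
\]
The coefficient of $z^2$ is independent of $u$ only if $\gamma=0$. But then $\dot q_0=-q_0/2$, and the right-hand side is a nonzero multiple of $\sqrt v$. This contradiction shows that $h=0$.

\smallskip
\emph{Step 3: normal forms.} Normalise $Q$ as in (\ref{Neq}). Then $\hN-{\rm diag}(X,X,Z,0)$ is constant, where $\dot X=1/g$ and $\dot Z=v/g$. Also $L=-2g\,\p_u\ln|\det\hN|$. Equation (\ref{c1}) is therefore equivalent to
\begin{equation}\label{c3}
\p_u\ln\big|\dot X^2/\det\hN\big|=-\tfrac12\dot Z\,fQ_z\qquad\text{on }S_u .
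\end{equation}
If $f=0$ this is case 1.

If $f\ne0$, then $Q_z$ is constant on slices, so ${\bf a}=0$. Since $Q_z\ne0$, it follows that $1/f$ is an affine function of $z$ proportional to $Q_z$. We index the rows of $\hN$ by $1,2,3,0$. We may multiply $\hN$ by a constant, and apply Euclidean motions of the $(x,y)$-plane, which act on $\hN$ by congruence and fix $\hb$.

Suppose that $f=k/z$. Then $Q_z$ is proportional to $z$, and the third row of $\hN$ is $(0,0,Z,0)$. If $N_{00}\ne0$, we can arrange that $\hN={\rm diag}(X+\varepsilon,X-\varepsilon,Z,-1)$. If $N_{00}=0$, we can arrange that $N_{02}=1$, $N_{01}=N_{12}=0$ and $N_{11}=N_{22}=X$. In both cases $fQ_z=-2k/Z$, and (\ref{c3}) gives (\ref{famA}) and (\ref{famB}) respectively.

Suppose that $f=k$. Then $Q_z$ is constant, and the last row of $\hN$ can be taken to be $(0,0,1,0)$. A motion makes $N_{12}=N_{13}=N_{23}=0$. Now $fQ_z=-2k$, and (\ref{c3}) gives (\ref{famC}).

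Conversely, every listed family satisfies (\ref{Neq}) and (\ref{c3}), and so solves the PDE.
\end{pf}

\subsection{Case 2: the level sets form a pencil}

Let $Q=Q_0+t(u)w$. A \emph{member} of the pencil is a nonzero complex linear combination of $Q_0$ and $w$, taken up to scale. Any member can serve as $w$, at the cost of a M\"obius transformation of $t$. The solution is a function of $s=-Q_0/w$. We use $\zeta=x+iy$ and $\bz=x-iy$ as independent complex coordinates, so that $|\nabla Q|^2=4Q_\zeta Q_{\bz}$.

We shall show that the geometry of the pencil forces $t(u)$ to satisfy one of two simple ODEs. The next two lemmas deal with these ODEs.

\begin{lem}\label{lemA}
If $\dot t$ is a rational function of $t$, then $u$ is separable.
\end{lem}

\begin{pf}
Suppose that $u$ is not separable. We first note that $\Delta u$ and $\D v$ cannot both vanish. If they did, then $v=y_1(z)\beta(\rr)\big(W(z)+\gamma(\rr)\big)$ with $W$ nonconstant. The double pole in $W$ of $\Delta\ln v=0$ would give $\nabla\gamma=0$, and $u$ would be separable.

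The form $du=ds/\dot t$ is rational, and so are $\Delta u$ and $\D v/v$. The PDE now shows that $v$ is rational. As the generic member is irreducible, $v$ is a rational function of $t$. Thus $v$ is a product of integer powers of distinct members, with exponents adding up to zero. We call these \emph{zero members} or \emph{pole members} according to the sign of the exponent. Distinct members are coprime.

Let $\pi$ be an irreducible factor of one of them, and suppose that $\pi$ depends on $\rr$. If $v$ vanishes on $\pi=0$, then $\D v$ is regular there, and so is $\Delta\ln v$. Hence $\pi$ divides $\pi_\zeta\pi_{\bz}$, and $\pi$ is independent of $\zeta$ or of $\bz$. If $v$ has a pole on $\pi=0$, then $\pi_z=0$, since otherwise $\D v$ would have a pole of order at least three.

Let $m(\rr)$ be the product of the factors of the denominator which depend on $\rr$. Then $\D v=-\Delta u=\Delta\ln m$, which is nonzero and independent of $z$. We draw two conclusions.

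(i) Some pole member $\Psi$ has an irreducible factor $\pi(\rr)$ depending on both $\zeta$ and $\bz$. Either $\Psi=\Psi(\rr)$ or $\Psi=(z-z_0)\pi$. Since $\Delta\ln m$ has a double pole on $\pi=0$, the polynomial $\pi^2$ divides the denominator of $v$.

(ii) Since $u$ is not separable, some zero member $\Phi$ has an irreducible factor depending on both $z$ and $\zeta$. Every such factor is simple in $v$. Otherwise, by reality, $mv$ would vanish to order at least four at a generic $z_1$ on a suitable vertical line, without vanishing on the whole line. Then $\D(mv)$, being independent of $z$, would vanish on that line. This contradicts uniqueness for a second order linear ODE.

There are two possibilities for $\Phi$.

\smallskip
\emph{$\Phi$ is independent of $\bz$.} Then $\Phi$ and $\bar\Phi$ span the pencil. No member has a $\zeta\bz$ term, so there are no other zero members, and $\Psi$ is not a multiple of $\pi^2$. By (i) and (ii), after rescaling $\Phi$, we have $v=c|\Phi|^2/({\rm Im}\,\Phi)^2$ with $c>0$ and $\Psi={\rm Im}\,\Phi$. Divide $\Phi$ by $z-z_0$ if $\Psi=(z-z_0)\pi$. In either case
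\[
v=c\,\frac{|W(z)+H(\zeta)|^2}{({\rm Im}\,H)^2},
\]
with $W$ real and $H$ a polynomial of degree one or two. (Expressions of this type occur in \cite{CT01}.) The PDE becomes $c\,\D|W+H|^2=-2|H'|^2$. Applying $\p_\zeta\p_{\bz}$ gives $ch|H'|^2=-2|H''|^2$, so $H''=0$ and $h=0$. Then $\D W=0$ and $cW'^2=-|H'|^2<0$, which is absurd.

\smallskip
\emph{$\Phi=(\zeta-P)(\bz-\tilde P)$, with $P,\tilde P$ affine in $z$.} If $\Phi$ is the only zero member, then $\Psi$ is a multiple of $\pi^2$. Every member then has rank at most three, which is excluded. So there is a second zero member, which we can write as $\Phi_1=\Phi+\Psi$ after rescaling $\Psi$. It depends on both $\zeta$ and $\bz$, so $\Phi_1=\lambda(\zeta-P_1)(\bz-\tilde P_1)$.

If $\Psi=(z-z_0)\pi$, then $\Phi$ and $\Phi_1$ agree at $z=z_0$. Both are singular at the point $(P(z_0),\tilde P(z_0),z_0)$, and so is every member.

If $\Psi=\Psi(\rr)$, then $\p_z\Phi_1=\p_z\Phi$. This gives $\lambda P_1'=P'$, $\lambda\tilde P_1'=\tilde P'$ and $\lambda P_1'\tilde P_1'=P'\tilde P'$. Moreover $\p_z\Phi$ is proportional to the $z$-derivative of a real member, so $|\tilde P'|=|P'|\ne0$. Hence $\lambda=1$, and every member is a cylinder with direction $(P',\tilde P',1)$. Both cases contradict nondegeneracy.
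\end{pf}

\begin{lem}\label{lemB}
If $\dot t=\beta_0+\beta_1v$ for complex constants $\beta_0,\beta_1$, then $u$ is separable.
\end{lem}

\begin{pf}
If $\beta_0\beta_1=0$, Lemma \ref{lemA} applies. Otherwise $s=\beta_0u+\beta_1v+{\rm const}$. A nonconstant function and its exponential cannot both be algebraic, so $v$ is transcendental over $\mathbb C(x,y,z)$. With $\theta=\beta_0+\beta_1v$, the PDE is
\[
\frac{\Delta s+v(s_{zz}+fs_z)}{\theta}+\frac{vs_z^2}{\theta^2}-\frac{\beta_1v\,(|\nabla s|^2+vs_z^2)}{\theta^3}+vh=0,
\]
and it must hold identically in $v$. The triple pole gives $\beta_1|\nabla s|^2=\beta_0s_z^2$. So the normal directions of $S_u$ lie on a conic, which is impossible for a nondegenerate quadric.
\end{pf}

\begin{prop}\label{pencil}
If the level sets form a pencil, then $u$ is separable or axisymmetric.
\end{prop}

\begin{pf}
Suppose that $u$ is not separable. By Lemma \ref{lemA}, $v$ is not a rational function of $t$. Equation (\ref{basicT}) reads
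\begin{equation}\label{pen}
\p_u(B/\dot t)=w\,(L+vfQ_z)-vh\,\dot t\,w^2\qquad\text{on }S_u .
\end{equation}
We consider the base curve $Q_0=w=0$.

\smallskip
\emph{Step 1: every component of the base curve lies in a horizontal plane or at infinity.} Suppose that a component $\Gamma$ does not. By (\ref{pen}), $B=R\,\dot t$ on $\Gamma$, where the function $R$ is independent of $u$. Compare this relation at two points of $\Gamma$, and use that $v$ is not rational in $t$. We obtain polynomials $E_0(t),E_1(t)$ such that, on $\Gamma$,
\[
4Q_\zeta Q_{\bz}=R\,E_0(t),\qquad Q_z^2=R\,E_1(t),\qquad \dot t=E_0+vE_1 .
\]
Here $R\not\equiv0$. Otherwise $Q_z=Q_\zeta Q_{\bz}=0$ on $\Gamma$ and the normal direction would be constant along $\Gamma$, whereas a nondegenerate quadric has only finitely many finite points with a given normal. Lemma \ref{lemA} gives $E_1\ne0$. Also $E_0\ne0$, since $E_1$ is the square of an affine function and $dv/dt=1/E_1$ would make $v$ rational in $t$.

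The derivatives of $Q$ are affine in $t$. By unique factorisation, on $\Gamma$,
\[
Q_\zeta=l_1(t)\phi_1,\quad Q_{\bz}=l_2(t)\phi_2,\quad Q_z=l_3(t)\phi_3,\qquad \phi_1\phi_2=c\,\phi_3^2,\quad c\ne0 .
\]
The $l_i$ are fixed nonzero affine functions of $t$, and the $\phi_i$ are restrictions to $\Gamma$ of affine functions. The point $(\phi_1:\phi_2:\phi_3)$ is nonconstant and lies on a smooth conic. So the $\phi_i$ are linearly independent, and $\Gamma$ is not a line.

Regard $l_i$ as a linear form on the pencil, and let $\Phi_i$ be the member on which it vanishes. Then
\begin{equation}\label{three}
\p_\zeta\Phi_1=\p_{\bz}\Phi_2=\p_z\Phi_3=0\qquad\text{on }\Gamma .
\end{equation}
The three $\Phi_i$ do not all coincide. If they did, taking this member as $w$ would make $E_0$ and $E_1$ constant, and Lemma \ref{lemB} would apply.

Suppose that $\Gamma$ is a conic in a plane $\ell=0$. Some member has the form $\ell\ell'$, and its differential on $\Gamma$ is $\ell'd\ell$. As the $\phi_i$ are independent, exactly one $l_i$ is nonzero on this member. So $d\ell$ is proportional to $d\zeta$, $d\bz$ or $dz$. The last is excluded, and by symmetry and a translation we may take $\ell=\zeta$. The conjugate of $\ell\ell'$ must be the same member, for otherwise the base curve would consist of lines. Hence $\Phi_2=\Phi_3=\zeta\bz$, and $\phi_1$ is proportional to $\bz$.

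By (\ref{three}), $\p_\zeta\Phi_1$ is a multiple of $\zeta$. So $\Phi_1$ is the unique member without a $\zeta\bz$ term. It can therefore be taken real, and $\Phi_1=a\zeta^2+\bar a\bz^2+q(z)$. But then $\phi_2$ is also proportional to $\bz$, a contradiction.

Suppose instead that $\Gamma$ is not planar. Then the affine functions in (\ref{three}) vanish identically. No member is a function of a single variable, so the $\Phi_i$ are distinct. After scaling, their sum is zero. It follows that they are the differences of three polynomials $q_1(\zeta),q_2(\bz),q_3(z)$, which take a common nonconstant value $\sigma$ on $\Gamma$. Now $\phi_i$ is proportional to $q_i'$, and $q_i'^2$ is an affine function of $\sigma$. The relation $\phi_1^2\phi_2^2=c^2\phi_3^4$ forces these three affine functions to be proportional. This again contradicts the independence of the $\phi_i$.

\smallskip
\emph{Step 2: behaviour at infinity.} Take $w$ real. By Step 1 it has no finite zeros on a generic slice. If the slice is a line or a parabola, $w$ is constant on it. If it is a central conic, write $Q=\xi\eta-q(z)$ with $\xi,\eta$ affine in $(\rr,z)$. Then, after possibly exchanging $\xi$ and $\eta$, we have $w=\kappa(z)\xi^j$ on the slice, with $j=0,1$ or $2$. For ellipses $\xi$ and $\eta$ can be taken conjugate, and the reality of $w$ gives $j=0$.

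In every case the difference between $w$ and $\kappa(z)\xi^j$ is $\mu(z)Q$, with $j=0$ for lines and parabolas. Comparing the terms of highest degree in $\rr$ shows that $\mu$ is constant. So we may replace $w$ by the member $\kappa(z)\xi^j$. Expanding the left-hand side of (\ref{pen}) gives
\begin{equation}\label{pen2}
|\nabla Q|^2\,\p_u(1/\dot t)+Q_z^2\,\p_u(v/\dot t)=w(L+vfQ_z)-vh\dot tw^2-2\nabla Q\cdot\nabla w-2vQ_zw_z .
\end{equation}
We look for an end of the slice along which $(|\nabla Q|^2,Q_z^2)$ is unbounded, with leading coefficients proportional to a pair $(\beta_0,\beta_1)\neq(0,0)$ independent of $u$.

If $j\ne0$, the slices are hyperbolas, and every $S_u$ has the same real asymptotic plane $\xi=0$. Along the end $\xi\to0$, $\eta\to\infty$, both $w$ and $dw$ are bounded and $dQ=\eta\,d\xi+O(1)$. We take $(\beta_0,\beta_1)=(|\nabla\xi|^2,\xi_z^2)$. The right-hand side of (\ref{pen2}) is $O(\eta)$.

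If $j=0$, then $A,{\bf a},{\bf d}$ in (\ref{Qform}) are independent of $u$, and the right-hand side of (\ref{pen2}) is affine in $Q_z$ on the slice. There are three types of slice.
\begin{itemize}
\item For a line, take $(\beta_0,\beta_1)=(0,1)$.
\item For a parabola with $\rr^TA\rr=x^2$, take $(0,1)$ if $a_2\ne0$ and $(1,a_1^2)$ if $a_2=0$.
\item For a central conic, take $\big(A{\bf e}\cdot A{\bf e},\,({\bf a}\cdot{\bf e})^2\big)$, where ${\bf e}$ is an asymptotic direction. If this vanishes for both directions, then ${\bf a}=0$ and $A$ is scalar, so $u$ is axisymmetric.
\end{itemize}
Unless $u$ is axisymmetric, the leading term of (\ref{pen2}) thus gives $\p_u\big((\beta_0+\beta_1v)/\dot t\big)=0$. By Lemma \ref{lemB}, $u$ is then separable, contrary to assumption.
\end{pf}

This completes the proof of Theorem \ref{main}.

\section{The one-sided type-D Einstein equation}

We now take $f$ and $h$ as in (\ref{tod}), and let $a$ be the real cube root of $12\Lambda$.

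\begin{theo}\label{thmtod}
Consider equation {\rm(\ref{toda})} with coefficients {\rm(\ref{tod})}.
\begin{enumerate}
\item The solutions whose level sets are nondegenerate quadrics are exactly
\begin{equation}\label{two}
e^u=\frac{4R^2z^2}{(r^2+R^2)^2}\qquad\text{and}\qquad e^u=\frac{4R^2(1+az+a^2z^2)^2}{3a^2(r^2+R^2)^2},
\end{equation}
where $r=|\rr-\rr_0|$, and $\rr_0$ and $R>0$ are constant.
\item Every solution of the form {\rm(\ref{central})}, with any ${\bf M}$ and any $C$, depends only on $z$.
\end{enumerate}
\end{theo}

The level sets in (\ref{two}) are paraboloids, and hyperboloids centred at height $z=-1/(2a)$. Both families are elementary separable solutions, and the content of part 1 is that there are no others.

\medskip
\begin{pf}
Scaling $(x,y,z)$, we may assume that $a=1$. Then
\begin{equation}\label{J}
fQ_z-h\dot Q=\frac{6z\,J}{1-z^3},\qquad J=zQ_z+2\dot Q .
\end{equation}
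The functions $P(z)$ for which $\D P$ is constant are
\begin{equation}\label{Pfam}
P=c_0(1+2z^3)+c_1(z+\tfrac12z^4)+c_2z^2,\qquad \D P=2c_2 .
\end{equation}
They include $z^2$ and $\kappa^2$, where $\kappa=1+z+z^2$. From this one checks that (\ref{two}) are solutions. By Theorem \ref{main}, every solution in part 1 is separable or axisymmetric.

\smallskip
\emph{Step 1: the separable solutions are axisymmetric.} Let $v=P(z)e^{\varphi(\rr)}$. By nondegeneracy both factors are nonconstant, and $P$ has the form (\ref{Pfam}). Write one level set $u=u_0$ as in (\ref{Qform}).

If ${\bf a}=0$, then $\varphi$ is a function of $m=\rr^TA\rr+2{\bf d}\cdot\rr$, and $\varphi''|\nabla m|^2+\varphi'\Delta m=-2c_2e^\varphi$. If $|\nabla m|^2$ is a function of $m$, the level curves are concentric circles, since cylinders are excluded. If not, then $\varphi''=0$, and the surfaces $\varphi+\ln P={\rm const}$ are not algebraic.

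Suppose that ${\bf a}\ne0$, so that $u$ is not axisymmetric. The slice of $S_{u_0}$ at height $z$ equals the slice of $S_u$ at height $\sigma_u(z)$, where $P\circ\sigma_u=e^{u-u_0}P$. The map $z\mapsto(A:z{\bf a}+{\bf d})$ is a projective parametrisation of a line, so $\sigma_u$ is a M\"obius transformation. For $u$ near $u_0$ it fixes $\infty$ and each zero of $P$. Hence $P$ is a multiple of a power of $z-z_0$, and comparison with (\ref{Pfam}) leaves only $P=c_2z^2$.

Therefore $Q=m(\rr)+\ell(\rr)z/\sqrt v+\gamma z^2/v$, with $\gamma$ constant and $\ell$ a nonconstant real affine function. By Proposition \ref{nonpencil} these quadrics form a pencil, so $\gamma=0$ and $v=z^2\ell^2/m^2$. But then $\Delta u$ has a double pole on $\ell=0$ while $\D v$ has none, a contradiction.

\smallskip
\emph{Step 2: the axisymmetric solutions.} Let $Q=r^2-q(z,u)$, where $q$ has degree one or two in $z$ and no double root. Equation (\ref{basicT}) becomes
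\begin{equation}\label{axi}
\p_u\Big(\frac{4q+vq_z^2}{\dot q}\Big)=vq_{zz}+\frac{6vz\,j}{1-z^3},\qquad j=zq_z+2\dot q .
\end{equation}
At each cube root of unity either $\dot q$ or $j$ vanishes. Both are real polynomials of degree at most two, so there are three cases.

(i) \emph{$\dot q$ is a multiple of $\kappa$, and $j(1)=0$.} Write $q=q_0(z)+t(u)\kappa$, with $q_0$ chosen so that $q_0'(1)=0$. Then $j(1)=0$ gives $t=\gamma v^{-1/2}$ with $\gamma\ne0$. The $v^{3/2}$ term of (\ref{axi}) gives $q_0'=0$. The $v^{1/2}$ term then gives
\[
-4q_0/\gamma^2=\kappa'^2+2\kappa-6z(1+z)=3 .
\]
This is the second family in (\ref{two}), with $R^2=3\gamma^2/4$.

(ii) \emph{$j=0$.} Then $q$ is a function of $\omega=z/\sqrt v$ alone, and (\ref{axi}) becomes
\[
\omega\,\frac{d}{d\omega}\Big(\frac{4q+q'^2}{\omega q'}\Big)=q'' .
\]
A zero of $q'$ would be a pole of the left-hand side, so $q=q_1\omega+q_0$. The equation then gives $q_0=-q_1^2/4$, which is the first family.

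(iii) \emph{$j=\lambda(u)\kappa$ with $\lambda\neq0$, and $\dot q(1)=0$.} Put $Y=q_z(1)=3\lambda$, and let $q_2$ be the coefficient of $z^2$ in $q$. The relations $j_z(1)=3\lambda$ and $j_{zz}=2\lambda$ give $\dot Y=-q_2$ and $2\dot q_2+2q_2=Y/3$. Hence $6\ddot Y+6\dot Y+Y=0$, and
\[
Y=\gamma_+v^{\mu_+}+\gamma_-v^{\mu_-},\qquad \mu_\pm=(-3\pm\sqrt3)/6 .
\]
The residue of (\ref{axi}) at $z=1$ gives $\p_u\big((4q(1)+vY^2)/\dot Y\big)=-2vY$, where $q(1)$ is constant. That is,
\[
4q(1)\,\ddot Y=vY\,(Y\dot Y+4\dot Y^2-Y\ddot Y).
\]
The power $v^{1+3\mu_\pm}$ occurs only on the right, with coefficient $\gamma_\pm^3\mu_\pm(1+3\mu_\pm)$. So $Y=0$, a contradiction. This proves part 1.

\smallskip
\emph{Step 3: central quadrics.} Let $u$ have the form (\ref{central}) and not be a function of $z$ alone. We show first that $J=0$ on the level sets.

If the quadric is irreducible, it is invariant under $\boldsymbol x\to-\boldsymbol x$, and both $J$ and the left-hand side of (\ref{basicT}) are even. By (\ref{J}), $zJ/(1-z^3)=-zJ/(1+z^3)$ on it, so $J=0$.

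If it is reducible, the level sets are real non-horizontal planes, and we take $Q$ affine. On such a plane the left-hand side of (\ref{basicT}) has poles only on the real locus $\dot Q=0$. So the affine function $J$ vanishes on the two non-real lines $\kappa(z)=0$, and hence on the whole plane.

Now $J=0$ means $zu_z=2$. So $v=z^2/\psi(\rr)^2$, the level sets are the graphs $z=\pm\sqrt v\,\psi$, and the PDE becomes
\begin{equation}\label{liou}
\psi\Delta\psi-|\nabla\psi|^2=1 .
\end{equation}
An affine $\psi$ does not satisfy this, so planes are excluded. If $C=0$, then $\psi=r\chi(\vartheta)$ in polar coordinates about the origin. If ${\bf M}$ is singular, then $\psi=\alpha y+\chi(x)$ after a rotation, and (\ref{liou}) forces $\alpha=0$. In both cases $\chi\chi''-\chi'^2=1$. Thus $\chi(\sigma)=\nu^{-1}\cosh\nu(\sigma-\sigma_0)$ with $\nu$ real and nonzero, and the graph is not algebraic. Finally, if ${\bf M}$ is invertible and $C\ne0$, part 1 applies, and neither family in (\ref{two}) is centred at the origin.
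\end{pf}

\noindent{\bf Remark.} The solutions depending only on $z$ are given by (\ref{Pfam}) with $c_2=0$ and $z$ replaced by $az$. They have the form (\ref{central}) in the trivial way, with ${\bf M}={\rm diag}(0,0,M_{33})$.

\section{Further Remarks}

\subsection{The integrable case $k=3$}

If $u$ solves (\ref{toda}) with $f=3/z$ and $h=0$, then $e^U=4z^2e^u$ solves the $SU(\infty)$-Toda equation $U_{xx}+U_{yy}+(e^U)_{\rho\rho}=0$ in the variable $\rho=z^2$. In view of this integrability, Remark 3 of \cite[Section 3.1]{P23} leaves the Painlev\'e analysis of the corresponding reduction (\ref{famA}) for future work. It turns out that no Painlev\'e transcendent is needed. We take $\varepsilon\ne0$ and $c=1$. Other values of $c$ are reached by scaling $(x,y,z)$, with a complex factor if $c<0$.

\begin{prop}\label{kthree}
For $k=3$, $c=1$ and $\varepsilon\ne0$, the general solution of {\rm(\ref{famA})} with $\dot Z=e^u\dot X$ is given parametrically by
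\begin{equation}\label{param}
Z=\frac{W_+-W_-}2,\qquad e^u=\frac{\sqrt{W_+'W_-'}}{\varepsilon Z},\qquad X=\varepsilon\,\frac{W_+'+W_-'}{2\sqrt{W_+'W_-'}},
\end{equation}
where $I$ is a constant and $W_\pm(\tau)$ are nonconstant solutions of
\begin{equation}\label{ric}
2W_\pm'=W_\pm^2-(I\pm2).
\end{equation}
For $I\neq\pm2$ these are $W_\pm=-\nu_\pm\tanh\frac12\nu_\pm(\tau-\tau_\pm)$, with $\nu_\pm^2=I\pm2$ and possibly complex $\nu_\pm,\tau_\pm$.
\end{prop}

\begin{pf}
Put $Y=\dot X/Z^2$, so that $Y^2=X^2-\varepsilon^2$, and define $\tau$ by $du/d\tau=1/Z$. The system becomes
\[
X'=YZ,\qquad Y'=XZ,\qquad Z'=vYZ,\qquad v'=v/Z .
\]
Let $\omega=vY+1/Z$. Then $Z'=\omega Z-1$ and $\omega'=vXZ$. Differentiating again,
\[
\omega''=vX+v^2XYZ+vYZ^2=\omega\omega'+ZZ' .
\]
So $I=\omega^2+Z^2-2\omega'$ is a first integral, and $W_\pm=\omega\pm Z$ satisfy (\ref{ric}). Since $W_\pm'=vZ(X\pm Y)$, we have $W_+'W_-'=\varepsilon^2v^2Z^2$, and (\ref{param}) follows.

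Conversely, define $Z,v,X$ by (\ref{param}), and put $Y=Z'/(vZ)$. Equation (\ref{ric}) gives $W_\pm''=W_\pm W_\pm'$ and $Z'=\frac12(W_++W_-)Z-1$. Hence $v'/v=1/Z$. Also $X\pm Y=\varepsilon W_\pm'/\sqrt{W_+'W_-'}$ have product $\varepsilon^2$ and logarithmic derivatives $\pm Z$. This is the system above.
\end{pf}

\subsection{Other equations, and degenerate quadrics}

Proposition \ref{converse} does not require ellipticity. It applies, for example, to the equation of \cite[Section 4]{P23},
\[
u_{xt}-(uu_x)_x-u_{y_1y_1}-\dots-u_{y_ny_n}+\lambda u_x^2=0,\qquad\lambda=2(n-1)/n,\quad n\ge2 .
\]
Here the last equation of (\ref{Psystem}) says that $\lambda Q_x^2=4\tau\dot Q$ on the quadric. If $C\ne0$, this is an identity of quadratic forms. It is impossible for invertible ${\bf M}$, because $Q_x^2$ has rank one while $\dot Q=B/(4g)$ has rank $n+2$. So the level sets of any solution (\ref{central}) with ${\bf M}$ invertible and $C\ne0$ form a pencil. This explains the condition $C=0$ found in \cite{P23} for a special form of ${\bf M}$.

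Theorem \ref{main} does not cover cones or cylinders, and for general $f,h$ it does not list the separable and axisymmetric solutions. These exceptions do occur with $h\neq0$, as (\ref{two}) and the cones of \cite[Proposition 3.2]{P23} show. For Tod's equation the only quadrics not covered by Theorem \ref{thmtod} are the degenerate ones which are not of the form (\ref{central}).

\end{document}
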